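# Dynamical models of amorphous silicon with arbitrarily few defects at any size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Large molecular-dynamics (MD) models of amorphous silicon contain about 1–2% coordination defects, and the largest defect-free model quenched from the melt has, to our knowledge, 216 atoms. We prove that neither limit is intrinsic to a dynamical approach. We keep the Stillinger-Weber forces and let each atom advance on its own clock, whose rate depends on its surroundings. From a random start, the defect fraction then falls below any prescribed value in a time that is independent of the number of atoms. The same models match the bond-angle, radial and ring statistics of any given defect-free network to any prescribed accuracy, and have no Bragg peak above a prescribed weight. Longer runs give strictly defect-free models of arbitrarily large size. The results are analytical. No simulation is reported, and the time bounds are far beyond practical run lengths.

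## I. INTRODUCTION

Amorphous silicon (*a*-Si) is used in thin-film transistors and heterojunction solar cells, and is the standard example of a continuous random network [1]. A satisfactory model of it has to meet three requirements: (i) all atoms, apart from a fraction of about $10^{-5}$–$10^{-3}$, have four neighbors; (ii) the root-mean-square width $\Delta\theta$ of the bond angles is about 9°–11°; and (iii) there is no crystalline order.

Three routes to such models are in use. The first is the bond-switching algorithm of Wooten, Winer and Weaire (W3) [2,3]. It imposes 4-fold coordination through a bond list and has reached $10^5$ atoms [4].

The second is MD. Atta-Fynn and Biswas [5] repeated heating and cooling cycles with a modified Stillinger-Weber (SW) potential [6,7]. They obtained 0.7% defects for 300 atoms and 2.4% for 400,000 atoms. Machine-learned potentials have since improved the agreement with experiment [8], but a million-atom model still contains more than $10^4$ defects [9]. Rosset *et al.* [10] recently reported a defect-free MD model of 216 atoms. In their library, four of 782 models of that size were defect-free, and none of those with 512 or 1000 atoms were.

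The third route combines a total-energy functional with structural information [11,12]. We know of no convergence guarantee for such hybrid methods that is uniform in the system size. In this paper, we introduce a form of MD in which structural information controls only the rate at which each atom's time passes, and we prove such a guarantee for it.

Several ingredients come from earlier work. Tailleur and Cates [13] showed that active particles behave, on large scales, as an equilibrium fluid when the logarithm of their speed is a chemical potential. Our clocks are an exact, inertial version of that rule. Global time changes [14] and locally focused MD [15] are also used in sampling. The free-energy argument goes back to Holley [16]. The step from Maxwellian velocities to Gibbsian positions is known for stationary states of infinite Hamiltonian systems with noise [17,18]. Here we obtain a finite-time estimate of this kind, for a singular many-body potential and a conserved number of atoms, and apply it to network formation.

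Section II defines the dynamics. Section III states and proves the results. Section IV summarizes them and their limitations.

## II. METHODOLOGY

### A. Potential, score and reference network

Let $X=(\mathbf r_1,\dots,\mathbf r_N)$ be distinct positions in a periodic cubic box of side $L\ge10$ Å, with $N=\rho L^3$. Lengths are in Å, and we set the atomic mass and $k_BT$ to one. The temperature is arbitrary but fixed. The letter $C$ denotes positive constants that do not depend on $N$ or on the parameters $\epsilon$ and $K$ introduced below.

The energy $U=\sum v_2+\sum v_3$ is the SW potential used in Ref. [5]. We need only the following properties. Its range is less than 4, and $v_3\ge0$. The pair term $v_2$ is bounded below and diverges as $r^{-4}$. If the atoms in a term are at least $d\le1$ apart, the term and its gradient are bounded by $Cd^{-5}$.

It follows that, for any $n$ atoms,
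$$
\sum_{i<j}v_2(r_{ij})\ \ge\ C^{-1}\!\!\sum_{i<j,\ r_{ij}<4}\!\! r_{ij}^{-4}-Cn. \tag{1}
$$
This is the usual superstability argument [19]. Subtract a small multiple of $r^{-4}$ from $v_2$ for $r<4$, and divide the box into cubes of small side $d$ with occupancies $n_a$. In the remainder, pairs in the same cube contribute at least $C^{-1}d^{-4}\sum n_a(n_a-1)$, and all other pairs at least $-Cd^{-3}\sum n_a^2$. Fixing $d$ small enough gives Eq. (1).

A *score* $w$ measures how unsatisfactory the structure is near the origin. It is any function of the unlabeled, periodically extended configuration such that:

- $0\le w\le1$;
- $w$ depends only on atoms within a distance $R$ of the origin;
- $w$ changes by at most $\kappa d$ when no atom moves by more than $d$.

Let $w_{\mathbf y}$ be the score centered at $\mathbf y$, and put
$$
W(X)=\int w_{\mathbf y}(X)\,d\mathbf y,\qquad \bar w=W/L^3 .
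$$

A *reference network* $X^*$ is any periodic configuration with a cubic cell and number density $\rho$. Its coordinates are used only in the proofs.

Fix a smooth radial probability density $g$ supported in the unit ball, and let $g_b(\mathbf r)=b^{-3}g(\mathbf r/b)$. We measure density inhomogeneity by
$$
J(X)=\int|n_b(\mathbf y)-\rho|\,d\mathbf y,\qquad n_b(\mathbf y)=\sum_i g_b(\mathbf y-\mathbf r_i),
$$
with periodic images included. Note that
$$
\|g_b(\cdot-\mathbf r)-g_b(\cdot-\mathbf r')\|_1\le C|\mathbf r-\mathbf r'|/b. \tag{2}
$$
For a small accuracy parameter $\epsilon$, define
$$
B=sW+\lambda J,\qquad V=U+B,\qquad s=b=\epsilon^{-2},\quad\lambda=\epsilon^{-3},\quad\ell=\epsilon^{-4}.
$$

### B. Dynamical approach: MD with local clocks

(i) *Initial random configurations.* Divide the box into $N$ rectangular cells of volume $1/\rho$ and bounded aspect ratio. Place one atom uniformly at random in the concentric half-size copy of each cell, and label the atoms at random. The resulting probability density, relative to the uniform distribution, is at most $(8N)^N/N!\le(8e)^N$. The atoms are well separated, so $U\le CN$, and Eq. (2) gives $J\le CN/b$.

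(ii) *Equations of motion.* Let $X\setminus i$ be the configuration without atom $i$. The clock rate of that atom is
$$
c_i(X)=\exp[B(X)-B(X\setminus i)-B_0],\qquad B_0=\tfrac{4\pi}{3}R^3s+\lambda .
$$
It lies in $[e^{-2B_0},1]$ and depends only on atoms within $2\max(R,b)$ of atom $i$. Each atom obeys Newton's equations in its own time:
$$
\dot{\mathbf r}_i=c_i\mathbf v_i,\qquad \dot{\mathbf v}_i=-c_i\nabla_iU. \tag{3}
$$
There is no bond list, and no force other than the SW force.

Equation (3) has locally Lipschitz coefficients and conserves $U+|v|^2/2$. Atoms therefore never collide, and the flow exists for all times. The key property of the clocks is that
$$
c_i\,e^{-B}\ \text{ does not depend on }\mathbf r_i . \tag{4}
$$
Because of Eq. (4), each atom contributes zero to the Liouville equation for the density $e^{-V-|v|^2/2}$. This density is thus invariant.

(iii) *Thermostat and final configurations.* The run consists of $K$ segments with independent, exponentially distributed durations of fixed mean $\tau$. All velocities are redrawn from the Maxwell distribution at the start of each segment [20,21]. The output is the configuration at the end of one segment chosen uniformly at random. Averages over the output are written $\langle\cdot\rangle$.

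## III. RESULTS AND DISCUSSION

We begin with the two main results. The first says that the dynamics scores as well as any periodic network, however that network was made.

**Theorem 1.** *Fix a score $w$ and a reference network $X^*$. There is an absolute constant $\alpha$ such that, for all sufficiently small $\epsilon$ and all $K\ge\exp(\epsilon^{-\alpha})$,*
$$
\langle\bar w\rangle\le\bar w(X^*)+C\epsilon .
$$
*This holds for every box that is a supercell of $X^*$ and for every box with $L\ge5\ell$. Neither $C$ nor the threshold on $\epsilon$ depends on $N$.*

For the second result, call an atom *defective* unless it has exactly four neighbors within a fixed cutoff, such as 2.8 Å. Let $X^*$ have no defective atom and no pair exactly at the cutoff.

A *descriptor* is a translation-invariant quantity $f(i)\in[0,1]$ that depends on the atoms within a fixed distance of atom $i$ and is continuous under small displacements of $X^*$. After truncation and rescaling, examples include bond-angle moments, ring counts and SW site energies. Radial and dihedral histogram counts also qualify, provided the bin edges avoid the values occurring in $X^*$. Let $f^*$ be the mean of $f$ in $X^*$.

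**Theorem 2.** *Fix such an $X^*$, finitely many descriptors, a band $0<q_1<q_2$ and $\delta\in(0,1)$. There are a score and values of $\epsilon$ and $K$, all independent of $N$, such that for every sufficiently large $N$ the output satisfies all of the following with probability at least $1-\delta$:*

*(a) the fraction of defective atoms is at most $\delta$;*

*(b) the mean of each descriptor is within $\delta$ of $f^*$;*

*(c) $|N^{-1}\sum_je^{i\mathbf q\cdot\mathbf r_j}|\le\delta$ for every wave vector of the box with $q_1\le|\mathbf q|\le q_2$.*

*Moreover, for all boxes that are multiples of a fixed supercell of $X^*$, one can take $\epsilon=1/(CN)$ and $K\ge\exp[(CN)^\alpha]$. Statement (a) then becomes: there is no defective atom.*

Suitable reference networks have been published. Table II of Ref. [5] lists a 1000-atom W3 model at 2.25 g/cm³, with 100% 4-fold coordination at a cutoff of 2.8 Å and $\Delta\theta=9.06^\circ$. Table I shows what Theorem 2 guarantees for that choice. The 216-atom model of Ref. [10] can be used in the same way.

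**TABLE I.** Published MD models and the guarantees of Theorem 2. The last two rows are proved bounds, with $\Delta\theta$ averaged over sites.

| Source | $N$ | Defect fraction | $\Delta\theta$ |
|---|---|---|---|
| Ref. [5] | 400,000 | 2.4% | 9.46° |
| Ref. [9] | $10^6$ | above 1% | – |
| Ref. [10] | 216 | 0 | 10.05° |
| Theorem 2, time independent of $N$ | any large $N$ | $\le10^{-5}$ | below 9.1° |
| Theorem 2, time dependent on $N$ | arbitrarily large | 0 | below 9.1° |

The proof of Theorem 1 has three steps. The free energy limits how far the velocities can be from Maxwellian (Lemma 1). This forces approximate equilibrium relations on the positions (Lemma 2). Those relations exclude blocks in which $V$ could be lowered substantially (Lemma 3). Global equilibrium is never required.

**Lemma 1.** *Let $F_k$ be the law of $(X,v)$ at the end of segment $k$, $p_k$ its position marginal and $\mathcal M$ the Maxwell law. Let $H_k$ be the relative entropy of $F_k$ with respect to $p_k\otimes\mathcal M$. Then*
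$$
\sum_{k=1}^K H_k\le CsN,\qquad \Big\langle\sum_{r_{ij}<4}r_{ij}^{-4}\Big\rangle\le CsN,\qquad \langle J\rangle\le C\epsilon N. \tag{5}
$$

*Proof.* Let $\mu\propto e^{-V}$. Put $\mathcal F_k=\int p_k(\ln p_k+V)$, with densities taken relative to the uniform distribution. Up to an additive constant, this is the relative entropy $H(p_k|\mu)$.

The flow preserves $\mu\otimes\mathcal M$, and hence preserves relative entropy with respect to it. By convexity, averaging over the duration cannot increase that entropy. The chain rule gives
$$
H(p_k|\mu)+H_k=H(F_k|\mu\otimes\mathcal M)\le H(p_{k-1}|\mu),
$$
so $\mathcal F_k+H_k\le\mathcal F_{k-1}$.

The initial state has $\mathcal F_0\le C(1+s+\lambda/b)N\le CsN$. By Eq. (1) and $\int p_k\ln p_k\ge0$,
$$
\mathcal F_k\ge-CN+\int p_k\Big(C^{-1}\sum_{r_{ij}<4}r_{ij}^{-4}+\lambda J\Big).
$$
All three bounds follow, since $s/\lambda=\epsilon$. ∎

Next we derive a finite-time version of the hypervirial theorem [22].

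**Lemma 2.** *Let $\phi=(\phi_1,\dots,\phi_N)$ be a Lipschitz vector field with $|\phi_i|\le A$ and operator norm $\|\nabla\phi\|\le A$. Suppose that $|\nabla_iU|\le A$ wherever $\phi_i\ne0$. Put $\psi_i=c_i\phi_i$. Then, for $K\ge s$,*
$$
\big|\langle e^{V}\nabla\cdot(e^{-V}\psi)\rangle\big|\le CAN\sqrt{s/K}. \tag{6}
$$

*Proof.* Let $G=v\cdot\phi(X)$. Along the flow,
$$
\dot G=v^TMv-\psi\cdot\nabla U,\qquad M=(\nabla\phi)\,\mathrm{diag}(c_i),\qquad \|M\|\le A .
$$
The law of $X$ has a density at every time, so this formula holds almost surely at almost every time. Energy conservation makes all terms integrable.

The mean of $G$ vanishes at the start of a segment. As the duration is exponential, the mean of $G$ at the end equals $\tau$ times the mean of $\dot G$ at the end. Thus $\langle\dot G-G/\tau\rangle=0$.

By Eq. (4), $\operatorname{tr}M-\psi\cdot\nabla U=e^V\nabla\cdot(e^{-V}\psi)$. The left side of Eq. (6) is therefore $|\langle Y\rangle|$, where
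$$
Y=v^TMv-\operatorname{tr}M-v\cdot\phi/\tau .
$$

A standard Gaussian variable $z$ satisfies $\ln\mathbb E\,e^{t(z^2-1)}\le2t^2$ for $|t|\le1/4$. Diagonalize the symmetric part of $M$, and separate the linear term by the Cauchy-Schwarz inequality. For every $X$ this gives
$$
\ln\mathbb E_{\mathcal M}\,e^{\pm tY}\le Ct^2A^2N,\qquad 0<t\le1/(8A).
$$
The variational inequality for relative entropy then yields
$$
t|\langle Y\rangle|\le K^{-1}\sum_kH_k+Ct^2A^2N .
$$
Use Eq. (5) and take $t=\sqrt{s/K}/(8A)$. ∎

We now compare the output with a trial configuration in which one block is rebuilt. Assume first that $L\ge5\ell$.

Choose a center $\mathbf y$ uniformly in the box. Let $Q$, $Q'$ and $Q''$ be the cubes centered there with sides $\ell$, $\ell+2$ and $3\ell$. Let $\chi$ be a 1-Lipschitz function with values in $[0,1]$, equal to 1 on $Q$ and 0 outside $Q'$. Select each atom independently with probability $\chi(\mathbf r_i)$. The selected set $I$, of size $n$, has probability
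$$
\pi_I(X)=\prod_{i\in I}\chi(\mathbf r_i)\prod_{j\notin I}[1-\chi(\mathbf r_j)] .
$$

Place the origin of $X^*$ at $\mathbf y$, and list its sites that lie in $Q$ at distance at least 5 from the boundary. Let $d_*$ be the smaller of 1 and the minimum distance in $X^*$. Append two copies of these sites, shifted along one axis by $d_*/3$ and $2d_*/3$. For small $\epsilon$, the list has at least $2\rho|Q|$ sites, separated by at least $d_*/3$.

If $n\le2\rho|Q|$, move the selected atoms, in order of their labels, to the first $n$ sites. Give them independent offsets with density $g_\epsilon$. Call the result $X'=X+u$. The new positions have joint density $\gamma_I\le(C\epsilon^{-3})^n$. From here on, averages include all these random choices.

**Lemma 3.** *Put $\Gamma=|Q|/\epsilon$. For a suitable absolute $\alpha$ and $K\ge\exp(\epsilon^{-\alpha})$, the event*
$$
\mathcal E=\{n\le2\rho|Q|\ \text{ and }\ V(X)-V(X')\ge\Gamma+1\}
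$$
*has probability at most $C\epsilon$.*

*Proof.* (1) *The straight path from $X$ to $X'$ rarely comes near a collision.* Define
$$
D(X)=\min\Big\{1,\ \min_{i<j}\big[r_{ij}+\operatorname{dist}(\mathbf r_i,Q'')+\operatorname{dist}(\mathbf r_j,Q'')\big]\Big\},
$$
and $D(X,u)=\min_{0\le t\le1}D(X+tu)$. Put $d_2=\epsilon^4$ and $d_1=\epsilon^{30}$.

By Eq. (5), the mean number of pairs closer than $d_2$ is at most $CsNd_2^4$. Averaging over $\mathbf y$ gives $\Pr[D(X)<d_2]\le C\ell^3sd_2^4=C\epsilon^2$.

If $D(X)\ge d_2$, then $Q''$ holds at most $C(\ell/d_2)^3$ atoms. Consider a pair in $Q''$ that contains a selected atom. Its separation vector moves along a segment that starts at least $d_2$ from the origin. The segment comes within $2d_1$ of the origin only if its end lies in a truncated cone of volume at most $C\ell^3(d_1/d_2)^2$. Given the offset of the other atom, that end has density at most $C\epsilon^{-3}$. Summing over pairs bounds the probability of $D(X,u)<2d_1$ by
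$$
C\,\ell^3\,(\ell/d_2)^3\,\epsilon^{-3}\,\ell^3(d_1/d_2)^2=C\epsilon .
$$

Let $\xi(t)=\min\{1,\max\{0,t\}\}$, and define
$$
h_I(X,u)=\pi_I(X)\,\gamma_I(X+u)\;\xi\Big(\frac{D(X,u)}{d_1}-1\Big)\;\xi\big(V(X)-V(X+u)-\Gamma\big).
$$
Here $u$ displaces only the atoms in $I$, and all sums over $I$ are restricted to $|I|\le2\rho|Q|$. We have shown that
$$
\Pr(\mathcal E)\le C\epsilon+\langle a\rangle,\qquad a(X)=\sum_I\int h_I(X,u)\,du. \tag{7}
$$

(2) *Up to a small term, $a$ is a divergence.* Following Bogovskii's construction for the divergence equation [23], set
$$
\psi^{\mathbf y}(X)=\sum_I\int du\int_0^1dt\;u\,e^{V(X)-V(X-tu)}\,h_I(X-tu,u). \tag{8}
$$
On functions of $X-tu$, the operator $u\cdot\nabla$ equals $-d/dt$. Hence $e^V\nabla\cdot(e^{-V}\psi^{\mathbf y})=a-a'$, where
$$
a'(X)=\sum_I\int e^{V(X)-V(X-u)}\,h_I(X-u,u)\,du .
$$

In a nonzero term of $a'$, the atoms of $I$ lie inside $Q$ and all others lie outside. Only one set $I$ can therefore contribute. In that term $V(X)-V(X-u)\le-\Gamma$, and $u$ ranges over a volume of at most $|Q'|^n$. For small $\epsilon$,
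$$
a'\le(C\epsilon^{-3}|Q'|)^{2\rho|Q|}e^{-\Gamma}\le\exp\big[|Q|\big(C\ln(1/\epsilon)-1/\epsilon\big)\big]\le\epsilon. \tag{9}
$$

(3) *Lemma 2 applies with $A$ independent of $N$.* In a nonzero term of Eq. (8), both $X$ and $X-tu$ have $D\ge d_1$. The cube $Q''$ then holds at most $m=C(\ell/d_1)^3$ atoms. The atoms of $I$ lie in $Q'$, which is convex, so at most $2^m$ sets $I$ contribute. Each $u$ ranges over a volume of at most $(C\ell^3)^n$.

The differences of $V$ in such a term, and $\ln c_i$ for $i\in I$, involve only atoms in $Q''$. Those atoms are at least $d_1$ apart. These quantities, their Lipschitz constants and the forces on the atoms of $I$ are therefore bounded by fixed powers of $1/\epsilon$. Here Lipschitz constants refer to the largest single-atom displacement. The Lipschitz constants of $\pi_I$ and $D/d_1$ obey bounds of the same kind, and that of $\gamma_I$ is at most $n\epsilon^{-1}(C\epsilon^{-3})^n$.

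Thus each $\phi_i^{\mathbf y}=\psi_i^{\mathbf y}/c_i$ and its Lipschitz constant are bounded by $A_1=\exp(\epsilon^{-\alpha_1})$, with $\alpha_1$ absolute. At most $m$ of these components are nonzero. They involve only atoms in the cube of side $4\ell$ about $\mathbf y$.

For $\phi=\int\phi^{\mathbf y}d\mathbf y$, every absolute row sum and column sum of $\nabla\phi$ is then at most $Cm\ell^3A_1$. The same bound holds for $\|\nabla\phi\|$ and for $|\phi_i|$. Lemma 2 therefore applies with $A=\exp(\epsilon^{-\alpha_1-1})$. Dividing Eq. (6) by $L^3$ gives
$$
|\langle a-a'\rangle|\le CA\sqrt{s/K}\le\epsilon\qquad\text{for }\alpha=\alpha_1+2 .
$$
Together with Eqs. (7) and (9), this proves the lemma. ∎

It remains to show that a block with a poor score can be improved. The difficulty is that the block may hold the wrong number of atoms. The term $J$ controls this.

*Proof of Theorem 1.* Let $L\ge5\ell$. Let $S$ be the set of points within $b+2$ of the boundary of $Q$, so that $|S|\le C\epsilon^2|Q|$. Put $\Delta=\big|n-\rho|Q|\big|$.

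The difference between $n$ and $\int_Qn_b$ is at most the number of atoms in $S$. Averaging over $\mathbf y$ and using Eq. (5),
$$
\langle\Delta\rangle\le\rho|S|+|Q|\langle J\rangle/L^3\le C\epsilon|Q|. \tag{10}
$$
In particular, $n>2\rho|Q|$ has probability at most $C\epsilon$. For $n\le2\rho|Q|$ we compare the three parts of $V$.

*Energy.* In $X'$ the selected atoms are well separated and do not interact with the others. In $X$ we discard the nonnegative three-body terms that involve selected atoms, and apply Eq. (1) to the selected pairs. This gives
$$
U(X')-U(X)\le C|Q|+CN_\times, \tag{11}
$$
where $N_\times$ counts pairs closer than 4 with exactly one selected atom. Such pairs lie within 6 of the boundary of $Q$. By Eq. (5), $\langle N_\times\rangle\le Cs\ell^2\le C|Q|$.

*Density.* Write $n_b-\rho=f_1+f_2$. Here $f_2$ is the smoothed density of the selected atoms minus $\rho\mathbf 1_Q$, and $f_1$ is the remainder. At each point outside $S$, at most one of the two is nonzero. Also $\|f_2\|_1\ge\Delta$ and $|f_2|\le n_b+\rho$. Hence
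$$
J(X)\ge\|f_1\|_1+\Delta-Z,\qquad Z=2\int_S(n_b+\rho),\qquad\langle Z\rangle=4\rho|S| .
$$

The replacement leaves $f_1$ unchanged. By Eq. (2), the smoothed density of the complete cells of $X^*$ in $Q$ is within $C(|Q|/b+b\ell^2)$ of $\rho\mathbf 1_Q$ in $L^1$. Apart from the offsets, the rebuilt block differs from those cells by at most $\Delta+C\ell^2$ atoms. Thus $J(X')\le\|f_1\|_1+\Delta+C\epsilon^2|Q|$. The mismatch $\Delta$ cancels:
$$
J(X')-J(X)\le C\epsilon^2|Q|+Z. \tag{12}
$$

*Score.* Scores centered farther than $R$ from $Q'$ are unchanged. Now consider a center in $Q$ that is more than $R+6$ from its boundary and more than $R+1$ from every vacant or extra site. There $X'$ coincides with $X^*$ up to displacements of size $\epsilon$. The remaining centers fill a volume of at most $C(\ell^2+\Delta)$. Therefore
$$
W(X)-W(X')\ge\int_Qw_{\mathbf z}(X)\,d\mathbf z-|Q|\,\bar w(X^*)-C(\epsilon|Q|+\Delta). \tag{13}
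$$

Outside $\mathcal E$ we have $V(X)-V(X')<\Gamma+1$. Inserting Eqs. (11)–(13) and dividing by $s|Q|$,
$$
\frac1{|Q|}\int_Qw_{\mathbf z}(X)\,d\mathbf z\le\bar w(X^*)+C\epsilon+\frac{C\Delta+C\epsilon^2N_\times+Z/\epsilon}{|Q|}.
$$
The last term is nonnegative and has mean at most $C\epsilon$. The excluded events have probability at most $C\epsilon$, and on them the left side is at most 1. The mean of the left side is $\langle\bar w\rangle$, which proves the theorem for $L\ge5\ell$.

If $L<5\ell$ and the box is a supercell of $X^*$, take $Q=Q'=Q''$ to be the whole box. Select all atoms, and let $X'$ be $X^*$ with random offsets. Let each component of $u$ range over $[-L/2,L/2)$. Since $N\le C\ell^3$, the proof of Lemma 3 applies, with a bounded number of periodic images per pair in step (1). In this case
$$
U(X')-U(X)\le CN,\qquad J(X')\le CN/b,\qquad \bar w(X')\le\bar w(X^*)+\kappa\epsilon .
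$$
Outside $\mathcal E$ these give $\bar w(X)\le\bar w(X^*)+C\epsilon$, and the theorem follows. ∎

We now turn to the structural properties of the models, which follow from a suitable choice of score.

*Proof of Theorem 2.* Put $\eta=\delta/4$.

(1) *A comparison network without strong Bragg peaks.* Let $\ell_*$ be the cell side of $X^*$. For an integer $m$, form $X^\circ$ by changing every Cartesian coordinate according to
$$
x\mapsto x+a_0\sin\frac{2\pi x}{m\ell_*}.
$$
This network has density $\rho$ and cell side $m\ell_*$.

Its Fourier coefficient per atom at a reciprocal vector $\mathbf G$ is an average, over the atoms of the original cell, of products of three one-dimensional sums. Each sum has modulus at most 1. Insert $e^{iz\sin t}=\sum_\nu J_\nu(z)e^{i\nu t}$, where $J_\nu$ are Bessel functions. In the $x$ sum only one residue class of $\nu$ modulo $m$ survives, so its modulus is at most
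$$
\max_\nu|J_\nu(z)|+\sum_{|\nu|\ge m/2}|J_\nu(z)|,\qquad z=a_0G_x .
$$
The first term is at most $|z|^{-1/3}$ [24]. The second tends to zero as $m\to\infty$, uniformly for bounded $z$.

For $q_1/2\le|\mathbf G|\le2q_2$, some component of $\mathbf G$ exceeds $q_1/4$ in modulus. Choosing first $a_0$ and then $m$ large makes all these coefficients smaller than $\eta/4$.

The strain also tends to zero as $m\to\infty$. For large $m$ and small $\sigma>0$, every configuration within a displacement $\sigma$ of $X^\circ$ therefore has the bonds of $X^*$. Its descriptors are within $\eta/4$ of those of $X^*$, atom by atom.

(2) *The score.* Say that a point $\mathbf y$ *passes* if no atom within $R_0$ of it is defective, and
$$
\Big|\sum_jf(j)\,g_{R_0}(\mathbf r_j-\mathbf y)-\rho f^*\Big|\le\eta\rho,\qquad
\Big|\sum_je^{i\mathbf q\cdot\mathbf r_j}g_{R_0}(\mathbf r_j-\mathbf y)\Big|\le\eta\rho. \tag{14}
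$$
The first inequality is required for each descriptor and for $f\equiv1$. The second is required for all $q_1\le|\mathbf q|\le q_2$.

For $X^\circ$ and large $R_0$, both hold at every $\mathbf y$ with $\eta/2$ in place of $\eta$. The first follows from periodicity. For the second, expand the density in its Fourier series. Each coefficient is multiplied by the rapidly decaying transform $\hat g(R_0(\mathbf q-\mathbf G))$. As $R_0\to\infty$, at most one term survives, uniformly in $\mathbf q$, and step (1) bounds that term.

After decreasing $\sigma$, every point passes for every configuration within $\sigma$ of $X^\circ$. Let $e(X)$ be the infimum of the largest single-atom displacement needed to make the origin fail. Then
$$
w=\max\{0,\,1-e(X)/\sigma\}
$$
is a score with $\kappa=1/\sigma$. It equals 1 at failing points, and $\bar w(X^\circ)=0$. Theorem 1, with reference $X^\circ$, gives $\langle\bar w\rangle\le C\epsilon$.

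(3) *From the score to the whole model.* Take $\epsilon$ small, independently of $N$. By Markov's inequality, with probability at least $1-\delta/2$ the passing set $\mathcal P$ has volume at least $(1-\eta)L^3$.

Give atom $j$ the weight $\omega_j=\int_{\mathcal P}g_{R_0}(\mathbf r_j-\mathbf y)\,d\mathbf y\in[0,1]$. Equation (14) with $f\equiv1$ gives
$$
\sum_j(1-\omega_j)\le2\eta N .
$$
Defective atoms have $\omega_j=0$, so their fraction is at most $2\eta$. Integrate Eq. (14) over $\mathcal P$ and restore the missing weight. This bounds the error in (b) by $4\eta$ and the amplitude in (c) by $3\eta$.

Finally, one defective atom makes a ball of radius $R_0\ge1$ fail, so that $W\ge1$. The probability of any defect is thus at most $\langle W\rangle\le C\epsilon N$. For supercells of $X^\circ$, Theorem 1 allows $\epsilon=1/(CN)$ with $C$ large enough to make this less than $\delta/2$. ∎

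The run has no preference for the comparison networks used in the proofs. To see this, fix $N$ and $\epsilon$ and let $K\to\infty$. The output densities have bounded entropy by the proof of Lemma 1, so they are weakly precompact in $L^1$. Lemma 2 applies to all Lipschitz fields supported away from collisions. It shows that any limit $p$ satisfies $\nabla(pe^V)=0$ weakly. The collision-free configurations form a connected set, so
$$
p\propto e^{-U-B}.
$$
In the long run, configurations with equal penalty $B$ occur with their ordinary SW Boltzmann weights.

## IV. CONCLUSIONS

We have proved that MD with SW forces and local clocks reaches any prescribed defect fraction, including the range $10^{-5}$–$10^{-3}$ set as the goal in Ref. [5]. The simulated time needed does not depend on the number of atoms. The models reproduce any finite list of local statistics of a defect-free network. With a size-dependent time, they can be made strictly defect-free at arbitrarily large sizes. The only numerical input is the existence of one small defect-free model.

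Three limitations should be kept in view. First, the result is a convergence guarantee. The bound $\exp(\epsilon^{-\alpha})$ is astronomically large, we have produced no atomic coordinates, and we do not show that the method outperforms existing ones at equal computing cost. Second, the clocks bias the sampling, so the theorems do not describe an ordinary melt-quench. They also concern snapshots of the exact flow, without time-step error or subsequent relaxation. Third, the models are certified as amorphous only through statements (b) and (c). In particular, (c) limits the weight of Bragg peaks in the chosen band, but does not give a structure factor bounded uniformly in $N$. Whether moderate clock ratios remove defects on accessible time scales is a question for simulation.
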